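\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bm}

\begin{document}
\title{Exact shape of memory dip in the fluctuator model of hopping insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the fluctuator model of memory dip to all orders in the density of
fluctuators and in their coupling to electrons. After disorder averaging, slow
two-state fluctuators shift electronic energies with exactly the statistics of
a quantum oscillator bath, so the dip maps onto dynamical Coulomb blockade. The
solution gives the whole line shape, a sum rule for its area, and a sharp lower
bound of $2.72k_BT$ on its half-width in energy. The voltage scale is set by
the length of the probing electron-hole pair rather than by the dipole moment
of a fluctuator. For weakly coupled fluctuators the conductance dip has a width
proportional to $T$ and a depth proportional to $T^{-2}$, as observed in
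granular aluminium.
\end{abstract}

\maketitle

A glass keeps a record of the conditions under which it has aged. Its slow
degrees of freedom adjust to the fast ones and stabilize the state in which
they find them. When an external parameter is changed abruptly, the fast
variables respond in an environment that is still adapted to the old value.

In hopping insulators this record is the memory dip, a minimum of conductance
$C$ at the gate voltage where the sample was kept. It is seen in discontinuous
gold \cite{Adkins}, indium oxide \cite{Chorin}, ultrathin metal films
\cite{Martinez} and granular aluminium \cite{Grenet07}. In the last material
the width of the dip is linear in temperature, its relative depth falls
approximately as $T^{-2}$, and its shape does not depend on the sweep rate
\cite{Grenet07}. A dip formed at a higher temperature stays broad after cooling
\cite{Grenet17}.

The dip has been attributed to metastable states of a Coulomb glass
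\cite{Lebanon,Meroz} and to slow polarization of the medium around electrons
\cite{Adkins,Cavicchi}. In the second approach the medium can be represented by
two-state fluctuators, which open a polaron or dipole gap
\cite{Efros,BSE,Burin95} in the density of states (DOS). Burin, Kozub, Galperin
and Vinokur found this gap at any temperature to first order in the fluctuator
density \cite{BKGV}, and proposed an interpolation formula for the dip
\cite{Kozub}. Lemonik and Aleiner calculated a full line shape for the related
effect in metals, also perturbatively in the density \cite{Lemonik}.

Our starting point is the model of Burin \cite{Burin10} (see also
Ref.~\cite{BK}), where the gap acts on conductance through the dielectric
constant. Reference \cite{Burin10} obtains a depth $\propto T^{-3/2}$ and a
half-width $\propto T$ by cutting off energy integrals in the first order
correction. The resulting line shape diverges at the centre of the dip, and the
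observed $T^{-2}$ law is ascribed to additional weak temperature dependences.

In this letter we solve that model, for arbitrary coupling distribution,
without expanding in the density. We obtain (A) the line shape at all gate
voltages and temperatures, Eqs.~(\ref{eq:PE}), (\ref{eq:DOS}) and
(\ref{eq:main}); (B) a sum rule and a sharp bound on the shape,
Eqs.~(\ref{eq:sum}) and (\ref{eq:bound}); (C) closed forms that replace the
line shape and half-width of Ref.~\cite{Burin10} and describe the saturation of
the dip; and (D) a regime where the depth is proportional to $T^{-2}$. The
exact results concern the dielectric response. Its conversion to conductance is
an assumption taken from Ref.~\cite{Burin10}. We set $k_B=1$.

Consider a film of thickness $d$ whose dielectric constant $\kappa_{in}$ is
much larger than that of its surroundings. Field confinement gives the
conductance an activation energy $\Delta_*\propto1/\kappa_{in}$, up to a
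logarithm, so that \cite{Burin10}
\begin{equation}
\delta\ln C=\frac{\Delta_*}{T}\,\frac{\delta\kappa_{in}}{\kappa_{in}},
\qquad F=\frac{\kappa_1V_g}{\kappa_{in}d_{tot}}.
\label{eq:conf}
\end{equation}
Here $F$ is the field in the film, directed along its normal $z$, and
$\kappa_1$ and $d_{tot}$ are the dielectric constant and thickness of the gate
insulator. A fraction $\eta$ of $\kappa_{in}$ comes from the relaxational
polarization of electron-hole pairs of length $a<r<d/2$, where $a$ is the
localization length. We assume that these pairs are independent, that they are
faster than all fluctuators, and that their tunneling amplitudes are small
compared to $T$.

A pair with states $n=0,1$ and its fluctuators with states $s_j=0,1$ have the
energy
\begin{equation}
\mathcal H=(\Delta+W)n+\sum_j(\epsilon_j+\delta_j+U_jn)s_j .
\label{eq:H}
\end{equation}
The gate enters through $W=eFr_z$ and through $\delta_j$, with
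$|\delta_j|\le\mu F$, where $\mu$ is the change of the dipole moment in a
fluctuator transition. The bare energy $\Delta$ is distributed uniformly, which
is appropriate at energies well below $e^2/\kappa_{in}r$.

Fluctuators are placed independently (a Poisson ensemble) with density
$(P_*/2)\,d^3R\,d\epsilon\,d\tau/\tau$, where $\epsilon$ has either sign and
$\tau>\tau_{min}$ is the relaxation time. We write
$\chi_*=P_*\mu^2/\kappa_{in}$ and $E_a=e^2/\kappa_{in}a$. All sums are defined
with cutoffs on $\tau$, $|\epsilon|$ and $R$, which are removed at the end in
this order. The couplings will enter only through
\begin{equation}
N(x)=\frac{P_*}{2}\int d^3R\,
\big\langle\theta(|U(\mathbf R)|-x)\big\rangle_{\bm\mu},\qquad x>0,
\label{eq:N}
\end{equation}
averaged over dipole directions. We require $\int_0^\infty xN\,dx<\infty$,
which holds for the electrostatic coupling cut off at the distance $a$.

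At given $s_j$ the excitation energy of the pair is
$h=\Delta+W+\sum_jU_js_j$. Its polarizability is proportional to
\begin{equation}
\phi(h)=-f'(h)=\frac{1}{4T\cosh^2(h/2T)},
\end{equation}
where $f(h)=1/(1+e^{h/T})$. We therefore need
\begin{equation}
G(W)=\int d\Delta\,\langle\phi(h)\rangle,\qquad D(W)=G(\infty)-G(W),
\label{eq:G}
\end{equation}
with $G=1$ in the absence of fluctuators. As long as
$|\delta\kappa_{in}|\ll\kappa_{in}$, the conductance dip measured from its
large voltage baseline is
\begin{equation}
\delta\ln C(V_g)=-\eta\,\frac{\Delta_*}{T}\;\overline{D(eFr_z)} .
\label{eq:C}
\end{equation}
The bar weights pairs by their contribution to the in-plane dielectric
constant. For the pair density $\propto r^{-5}$ of Ref.~\cite{Burin10} this
weight is proportional to $\sin^2\vartheta\,d\Omega\,dr/r$, where
$r_z=r\cos\vartheta$.

Let the sample be quenched from a high temperature, kept at $V_g=0$ for a time
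$t_w$, and measured a time $t$ after the gate voltage is applied,
$\tau_{min}\le t\ll t_w$. Fluctuators with $\tau>t_w$ never move and only shift
$\Delta$. Those with $t<\tau<t_w$ (group 1) remain in the state they reached in
equilibrium at $V_g=0$. Those with $\tau<t$ (group 2) are in equilibrium at the
new voltage. The two groups occupy the logarithmic intervals
\begin{equation}
L_1=\ln(t_w/t),\qquad L_2=\ln(t/\tau_{min}).
\end{equation}

This is the usual logarithmic approximation. It becomes exact when the
intervals $L$ tend to infinity at fixed $P_*L$ and fixed cutoffs on $\epsilon$
and $R$. To see this, let each $s_j$ be redrawn from its conditional Boltzmann
distribution at the rate $1/\tau_j$. The number of relevant fluctuators stays
finite, and the probability that some $\tau_j$ lies within a factor
$e^{\sqrt L}$ of $t$ or $t_w$ is $O(L^{-1/2})$. In each stage every other
fluctuator is, in the limit, either never redrawn or redrawn arbitrarily often.
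Both outcomes of a redrawing have probabilities bounded away from zero,
uniformly in $\Delta$, so the often redrawn ones reach their joint equilibrium.

To first order in $P_*$ no such limit is needed. A single fluctuator acts as a
member of group 1 if it was last redrawn during the waiting period. This has
the probability $e^{-t/\tau}(1-e^{-t_w/\tau})$. Integration with $d\tau/\tau$
gives, for $t\gg\tau_{min}$, the known ageing law $L_1=\ln(1+t_w/t)$
\cite{Grenet07,Amir}.

Consider first one group, of logarithmic width $L$, in equilibrium with the
pair at $V_g=0$. Summation over $s_j$ shows that $n=1$ has the probability
$f(\xi)$, where
\begin{equation}
\xi=\Delta+\sum_jw_j,\qquad
e^{-w_j/T}=1-p_j+p_je^{-U_j/T},
\label{eq:w}
\end{equation}
and $p_j=f(\epsilon_j)$. Since $\Delta$ is uniform, $\xi$ is uniform too and is
independent of all fluctuator parameters. The excitation energy is
\begin{equation}
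h=\xi+X,\qquad X=\sum_jx_j,\qquad x_j=U_js_j-w_j .
\end{equation}
At $n=0$ the variables $s_j$ are independent and equal to 1 with probabilities
$p_j$. At $n=1$ the probability of every configuration is multiplied by
$e^{-X/T}$, as in the theory of free energy differences \cite{Bennett}. Below,
averages over $X$ refer to $n=0$, and $P(x)$ is the disorder averaged
distribution of $X$ in that state. In particular $\langle e^{-X/T}\rangle=1$.

The main observation is that the integral over $\epsilon$ can be done exactly
by taking $x$ as the variable. Let $U>0$; the other sign is reduced to this one
by $s\to1-s$. The state $s=1$ has the probability $p$ and $x=U-w$, so
Eq.~(\ref{eq:w}) gives
\begin{equation}
e^{x/T}-1=(1-p)(e^{U/T}-1).
\end{equation}
As $\epsilon$ runs over the real axis, $x$ covers $(0,U)$ once, and
\begin{equation}
p\,d\epsilon=T\,d\ln(1-p)=\frac{dx}{1-e^{-x/T}} .
\end{equation}
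The state $s=0$ has $x=-w$ and $1-e^{x/T}=p(1-e^{-U/T})$. Now $x$ covers
$(-U,0)$, and
\begin{equation}
(1-p)\,d\epsilon=-T\,d\ln p=\frac{dx}{e^{-x/T}-1} .
\end{equation}
The coupling appears only in the limits of integration. Hence the shifts $x_j$
form a Poisson ensemble with the density
\begin{equation}
\nu(x)=\frac{LN(|x|)}{|1-e^{-x/T}|}.
\label{eq:nu}
\end{equation}
Averaging over such an ensemble, as in the theory of spectral diffusion
\cite{Klauder}, gives
$\ln\langle e^{-ikX}\rangle=\int\nu(x)(e^{-ikx}-1)dx$. Combining $x$ and $-x$
we find
\begin{align}
\ln\langle e^{-ikX}\rangle={}&L\int_0^\infty dx\,N(x)\nonumber\\
&\times\Big[\coth\frac{x}{2T}\,(\cos kx-1)-i\sin kx\Big].
\label{eq:PE}
\end{align}
At $n=1$ the density of shifts is $e^{-x/T}\nu(x)=\nu(-x)$. Therefore the
distribution of $X$ in that state is
\begin{equation}
e^{-x/T}P(x)=P(-x).
\label{eq:db}
\end{equation}

Equation (\ref{eq:PE}) coincides with the definition of the function $P(E)$ of
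dynamical Coulomb blockade \cite{Devoret,Ingold} for an impedance $Z$ with
$e^2\,{\rm Re}Z(x/\hbar)/\pi\hbar=LxN(x)$. Weakly coupled spins are known to
imitate oscillators with a temperature dependent spectrum \cite{Caldeira}. Here
the fluctuators are classical, their couplings are arbitrary, and the spectrum
does not depend on temperature.

The DOS of pairs, normalized to its bare value, follows by integrating over
$\xi$ with the weights $1-f(\xi)$ for $n=0$ and $f(\xi)$ for $n=1$:
\begin{align}
\rho_L(h)&=\langle1-f(h-X)\rangle+\langle f(h+X)\rangle\nonumber\\
&=\langle f(h+X)\rangle/f(h).
\label{eq:DOS}
\end{align}
In the second line we used Eq.~(\ref{eq:db}), which turns the first average
into $e^{h/T}\langle f(h+X)\rangle$. Since
$f(h-X)-f(h+X)=\int_{-X}^X\phi(h+y)dy$, the gap is a convolution,
\begin{align}
1-\rho_L&=m_L*\phi,\nonumber\\
m_L(y)&=\int_{|y|}^\infty P(x)(1-e^{-x/T})\,dx .
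\label{eq:m}
\end{align}
To first order in the density $P(x)=\nu(x)$ at $x\ne0$. A coupling $U$ then
contributes $T\ln\{[\cosh(h/T)+\cosh(U/T)]/[\cosh(h/T)+1]\}$ to the gap per
unit fluctuator DOS, which reproduces Eq.~(12) of Ref.~\cite{BKGV}.

We now include both groups. Before the voltage is applied, summation over
group 2 only shifts $\Delta$. Thus the energy
$h'=\Delta+\sum_{1}U_js_j+\sum_{2}w_j$ has the density $\rho_{L_1}(h')$,
whatever the parameters of group 2 are. After the voltage is applied, group 1
stays frozen, and group 2 equilibrates with a pair having
\begin{equation}
\xi=h'+W+Y,\qquad
Y=\sum_{2}\big[w(\epsilon_j+\delta_j)-w(\epsilon_j)\big].
\end{equation}
The mean polarizability at given $\xi$, with $X$ now referring to group 2, is
\begin{align}
\Phi(\xi)&=\big\langle[1-f(\xi)+f(\xi)e^{-X/T}]\,\phi(\xi+X)\big\rangle
\nonumber\\
&=T^{-1}[1-f(\xi)]\,\langle f(\xi+X)\rangle\nonumber\\
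&=\Big\langle\frac{1}{T(e^{X/T}-1)}\int_0^X\phi(\xi+y)\,dy\Big\rangle .
\label{eq:Phi}
\end{align}
By Eq.~(\ref{eq:DOS}), the disorder average of the second line is
$\phi\rho_{L_2}$. Setting $Y=0$ we obtain the line shape
\begin{equation}
G(W)=\int dh\,\phi(h)\,\rho_{L_2}(h)\,\rho_{L_1}(h-W).
\label{eq:main}
\end{equation}
The old gap, displaced by the gate, multiplies the new gap that grows at zero
energy. For the fastest sweep, $L_2=0$, Eq.~(\ref{eq:main}) is the normalized
differential conductance of a tunnel junction at the bias $W/e$ in the
environment $Z$.

The direct action of the field on fluctuators enters only through $Y$. It is
absent at $L_2=0$, and otherwise it can be bounded as follows. The derivative
$\partial w/\partial\epsilon=f(\epsilon+U)-f(\epsilon)$ has a fixed sign,
integrates to $-U$, and does not exceed $\min(1,|U|/4T)$ in magnitude. So the
mean of $Y$ is linear in $F$. It describes ordinary screening and can be
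absorbed into $W$. By the Cauchy-Schwarz inequality the variance obeys
\begin{equation}
\sigma_Y^2\le(\mu F)^2\,\frac{P_*L_2}{2}\int d^3R\,
\Big\langle\min\Big(|U|,\frac{U^2}{4T}\Big)\Big\rangle_{\bm\mu}.
\label{eq:varY}
\end{equation}
For each realization of disorder $\Phi\ge0$, and the last line of
Eq.~(\ref{eq:Phi}) gives $\int\Phi\,d\xi\le\langle e^{-X/2T}\rangle\le1$.
Equation (\ref{eq:m}) and $|\phi'|\le\phi/T$ give
$|\rho_{L_1}'|\le[1-\rho_{L_1}(0)]/T$. The error of Eq.~(\ref{eq:main}) is
therefore at most
\begin{equation}
[1-\rho_{L_1}(0)]\,\sigma_Y/T .
\label{eq:err}
\end{equation}
At fixed $W$ this vanishes faster than the dip at low density, and it contains
the small factor $\mu/er$ at any density. We omit $Y$ below.

This changes the origin of the width. In Ref.~\cite{Burin10} the dip is lost
when the field drives fluctuators out of equilibrium, $\mu F\sim T$. However,
the fluctuators that carry the memory have no time to move during the sweep,
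and their $\delta_j$ do not appear in the result. The dip is lost at
$eFr_z\sim T$, when the pair leaves its gap. A shift of the Fermi level plays
this role for single electrons in Ref.~\cite{BKGV}.

Equation (\ref{eq:main}) has consequences that hold for every $N(x)$. By the
last line of Eq.~(\ref{eq:Phi}) and Eq.~(\ref{eq:db}), $\phi\rho_{L_2}=b*\phi$,
where $b(y)=T^{-1}\int_{|y|}^\infty P(x)\,dx/(e^{x/T}-1)$ is calculated for
group 2 (at $L_2=0$ it is a delta function). Therefore
\begin{equation}
D=M*g,\qquad M=m_{L_1}*b\ge0,
\label{eq:conv}
\end{equation}
where, with $v=W/T$,
\begin{equation}
g(W)=(\phi*\phi)(W)=\frac{v\sinh v-4\sinh^2(v/2)}{8T\sinh^4(v/2)} .
\label{eq:g}
\end{equation}
This is the line shape of a Coulomb blockade thermometer \cite{Pekola}. It has
the height $1/6T$ and the full width $5.439T$ at half maximum. The functions
$m$, $b$ and $g$ are even and do not increase away from zero, and convolution
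preserves this property. Thus $G(W)$ always has a single symmetric minimum.

Next, $\int m_L\,dy=2\langle X\rangle$, $\int b\,dy=G(\infty)$, and
$\langle X\rangle$ is given by the term linear in $k$ in Eq.~(\ref{eq:PE}).
This yields the sum rule
\begin{equation}
\int\frac{D(W)}{G(\infty)}\,dW=2E_p,\qquad
E_p=L_1\int_0^\infty xN(x)\,dx .
\label{eq:sum}
\end{equation}
For pairs of a given geometry, the area of the relative dip is independent of
temperature and linear in $\ln(t_w/t)$, even when its depth has saturated.

The shape obeys the inequality
\begin{equation}
\frac{D(W)}{D(0)}\ge\frac{g(W)}{g(0)},\qquad\text{hence}\quad
W_{1/2}\ge2.72\,T,
\label{eq:bound}
\end{equation}
where $W_{1/2}$ is the half-width at half depth. To prove it we use the fact
that $\phi$ is a positive mixture of centred Gaussians \cite{Andrews}. Indeed,
$\phi(y)/\phi(0)=\prod_{l\ge0}[1+y^2/((2l+1)\pi T)^2]^{-2}$ and
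$(1+cy^2)^{-1}=\int_0^\infty e^{-u-ucy^2}du$. Products and convolutions of such
mixtures are again such mixtures. So $g(y)/g(0)=\langle e^{-uy^2}\rangle_u$ for
some distribution of $u\ge0$, and
\begin{align}
\frac{g(W+y)+g(W-y)}{2g(0)}
&=\big\langle e^{-u(W^2+y^2)}\cosh2uWy\big\rangle_u\nonumber\\
&\ge\big\langle e^{-uW^2}\big\rangle_u\big\langle e^{-uy^2}\big\rangle_u .
\end{align}
Here we used $\cosh\ge1$ and Chebyshev's inequality for two decreasing
functions of $u$. Multiplying by the even function $M(y)\ge0$ and integrating
over $y$ gives Eq.~(\ref{eq:bound}). Since $|r_z|\le d/2$, the conductance dip
(\ref{eq:C}) satisfies
\begin{equation}
V_g^{(1/2)}\ge5.44\,\frac{T}{e}\,\frac{\kappa_{in}d_{tot}}{\kappa_1d}
\end{equation}
for any distribution of pairs.

At $L_2=0$ the proof uses only the uniformity of $\Delta$ and
Eq.~(\ref{eq:db}). The latter follows from equilibrium alone if the two sites
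of the pair are statistically equivalent, with $\sum_jw_j$ replaced by the free
energy difference between the states $n=1$ and $n=0$ of the environment. For
the fastest sweep the bound therefore survives arbitrary interactions between
the equilibrated fluctuators.

Consider now the explicit shapes. At low density $b$ is a delta function and
Eq.~(\ref{eq:conv}) reads
\begin{equation}
D(W)=L_1\int dy\,g(W-y)\int_{|y|}^\infty N(x)\,dx .
\label{eq:first}
\end{equation}
Near either end of a pair $|U|=e\mu|\cos\psi|/\kappa_{in}R^2$, where $\psi$ is
the angle between $\bm\mu$ and $\mathbf R$. The region $|U|>x$ has the volume
$(8\pi/15)(e\mu/\kappa_{in}x)^{3/2}$. Adding the two ends we get
\begin{equation}
N(x)=Ax^{-3/2},\qquad
A=\frac{8\pi}{15}P_*\Big(\frac{e\mu}{\kappa_{in}}\Big)^{3/2}.
\label{eq:A}
\end{equation}
This holds for $U_r\ll x\ll U_a$, where $U_r=e\mu/\kappa_{in}r^2$ and
$U_a=e\mu/\kappa_{in}a^2$. The electronic fluctuators of Ref.~\cite{Burin10}
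have $\mu=ea$, $U_a=E_a$ and $A=(8\pi/15)\chi_*\sqrt{E_a}$.

Let $U_r\ll T\ll U_a$, as assumed in that work, and $|W|\ll U_a$. The Fourier
transforms of $|y|^{-1/2}$ and $g$ are $\sqrt{2\pi/|k|}$ and
$(\pi Tk/\sinh\pi Tk)^2$. We expand $\sinh^{-2}z=4\sum_{l\ge1}le^{-2lz}$ and
integrate term by term, which gives
\begin{align}
D(W)&=\frac{3\lambda}{2\sqrt\pi}\,S\Big(\frac{W}{2\pi T}\Big),\qquad
\lambda=\frac{AL_1}{\sqrt T},\nonumber\\
S(y)&={\rm Re}\sum_{l=1}^\infty\frac{l}{(l+iy)^{5/2}} .
\label{eq:shape}
\end{align}
This shape is smooth at the centre, where $S(0)=\zeta(3/2)=2.612$ and
$D(0)=2.21\lambda$. Its tail is $2AL_1/\sqrt{|W|}$. With Eq.~(\ref{eq:C}) it
confirms the $T^{-3/2}$ depth and the $V_g^{-1/2}$ tail of Ref.~\cite{Burin10}.
From $S(0.77)=1.310$ and $S(0.78)=1.296$ we find $W_{1/2}=4.86T$. Pairs with a
given projection $r_z$ thus produce a dip of half-width
\begin{equation}
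V_g^{(1/2)}=4.86\,\frac{T}{e}\,\frac{\kappa_{in}d_{tot}}{\kappa_1|r_z|}.
\label{eq:half}
\end{equation}
Reference \cite{Burin10} has $16/a$ in place of $4.86/|r_z|$.

Equation (\ref{eq:shape}) requires $A(L_1+L_2)\ll\sqrt T$. For electronic
fluctuators the expansion parameter is thus $\chi_*L\sqrt{E_a/T}$. At
$T\ll E_a$ it is much larger than the parameter $\chi_*L$, which, up to a
logarithm, measures the neglected interaction between fluctuators
\cite{Burin95}. It is therefore meaningful to keep all orders in the former.

In the limit $T\to0$, Eqs.~(\ref{eq:nu}) and (\ref{eq:A}) give $X\ge0$ and
$\langle e^{-zX}\rangle=\exp(-2AL_1\sqrt{\pi z})$, which is the one-sided
L\'evy law. By Eq.~(\ref{eq:DOS}), $\rho(h)$ is then the probability that
$X<|h|$. For the fastest sweep
\begin{equation}
D(W)={\rm erf}\Big(AL_1\sqrt{\pi/|W|}\Big),\qquad
W_{1/2}=13.8(AL_1)^2,
\label{eq:erf}
\end{equation}
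provided $(AL_1)^2$ and $|W|$ lie in the range of Eq.~(\ref{eq:A}). The depth
saturates at $\lambda\gg1$. The width stops decreasing with temperature and
grows with the age of the sample as $\ln^2(t_w/t)$.

At energies below $U_r$ the pair acts as a point dipole, and $N=\alpha_0/x$
with $\alpha_0\sim\chi_*er/\mu$. Put $\alpha=\alpha_0L$. For $T$ and $1/|k|$
much smaller than a cutoff $E_c\sim U_r$, Eq.~(\ref{eq:PE}) takes the standard
Ohmic form \cite{Ingold,Weiss},
$\langle e^{-ikX}\rangle=[(iE_c/\pi T)\sinh\pi T(k-i0)]^{-\alpha}$.
Convolution with $f$ raises $\alpha$ by one, and Eq.~(\ref{eq:DOS}) becomes
\begin{equation}
\rho_L(h)=\Big(\frac{2\pi T}{E_c}\Big)^{\alpha}
\frac{\cosh(h/2T)}{\pi\Gamma(1+\alpha)}
\Big|\Gamma\Big(\frac{1+\alpha}{2}+\frac{ih}{2\pi T}\Big)\Big|^2 .
\label{eq:ohm}
\end{equation}
This is the dipole gap of independent fluctuators at finite temperature, to all
orders in their density. Substitution into Eq.~(\ref{eq:main}) and Barnes'
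first lemma give
$G(0)=(2\pi T/E_c)^\alpha\,\Gamma^2(1+\alpha/2)/\Gamma(2+\alpha)$ with
$\alpha=\alpha_0(L_1+L_2)$. Only the total interval $\ln(t_w/\tau_{min})$
enters, as it must when the voltage is not changed. This is an independent
check of the product form (\ref{eq:main}).

Finally, let every fluctuator be weakly coupled, $U_a\ll T$, and let
$(L_1+L_2)\int xN\,dx\ll T$. The inner integral in Eq.~(\ref{eq:first}) is then
much narrower than $g$, so that $D=2E_pg$. This shows that the bound
(\ref{eq:bound}) cannot be improved. The conductance dip is
\begin{equation}
\delta\ln C=-\frac{\eta\Delta_*}{3T^2}\;
\overline{E_p\,\frac{g(eFr_z)}{g(0)}} .
\label{eq:weak}
\end{equation}
The average depends on voltage and temperature only through $V_g/T$. For any
fixed distribution of pairs the width is proportional to $T$, the depth is
proportional to $T^{-2}$, and the shape is independent of the sweep rate. These
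are the three properties reported for granular aluminium \cite{Grenet07}.

This regime is natural for atomic fluctuators near the metal-insulator
transition. For an order of magnitude estimate we take $a=30$~\AA,
$\kappa_{in}=60$ and $\Delta_*=30$~K, within the ranges used in
Ref.~\cite{Burin10}. Then $E_a\approx100$~K, and $\mu\le3$~D gives
$U_a\lesssim2$~K. Integrating $U^2/2$ outside two spheres of radius $a$ gives
$E_p\approx(2\pi/3)\chi_*L_1E_a$ for long pairs. A depth of $3\%$ at 4~K with
$L_1=10$ requires $\eta\chi_*\approx2\cdot10^{-5}$, for example $\eta=0.2$ and
the glass value $\chi_*=10^{-4}$.

The measured full width is 1~V at 4~K for $\kappa_1=9$ and $d_{tot}=1000$~\AA\
\cite{Grenet07}. It corresponds to $|r_z|\approx12$~\AA, or $r\approx35$~\AA\
at the median orientation. This is at the short end of the allowed range, where
the tunneling amplitude of a pair is no longer negligible, so we do not claim a
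quantitative fit. The width is also observed to be independent of the sample
resistance. Reference \cite{Burin10} explains this by a constant ratio
$\kappa_{in}/a$. That explanation survives only if the length of the relevant
pairs scales with $a$, which we have not derived.

The solution also describes temperature memory. Suppose the dip is formed at
$T_0$ and measured at $T$ before any fluctuator has moved. Then
$D=m_{L_1}*\phi_{T_0}*\phi_T$, with $m_{L_1}$ taken at $T_0$. The area of $D$
is unchanged. The proof of Eq.~(\ref{eq:bound}) applies with $\phi_{T_0}$ in
place of $g$ and gives
\begin{equation}
W_{1/2}\ge2\ln(1+\sqrt2)\,T_0=1.76\,T_0,
\end{equation}
however low $T$ is. The width thus stays at the scale of $T_0$, as observed
\cite{Grenet17}. For weak coupling we predict a narrowing by up to $35\%$ on
cooling, whereas the experiment is described as showing a frozen width. A
precise measurement of this effect would test the model.

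In summary, the fluctuator model of memory dip is exactly solvable, because the
disorder averaged shifts produced by two-state fluctuators obey
Eq.~(\ref{eq:PE}). The solution covers the $T^{-2}$ regime, the $T^{-3/2}$
regime and the saturated dip, and in all of them the half-width is at least
$2.72T$. The DOS (\ref{eq:DOS}) applies equally to a single localized electron,
so it can also be used in transport theories that do not rely on field
confinement.

\begin{thebibliography}{99}
\bibitem{Adkins} C. J. Adkins \emph{et al.}, J. Phys. C {\bf 17}, 4633 (1984).
\bibitem{Chorin} M. Ben-Chorin, Z. Ovadyahu, and M. Pollak, Phys. Rev. B
{\bf 48}, 15025 (1993).
\bibitem{Martinez} G. Martinez-Arizala \emph{et al.}, Phys. Rev. Lett.
{\bf 78}, 1130 (1997).
\bibitem{Grenet07} T. Grenet, J. Delahaye, M. Sabra, and F. Gay, Eur. Phys. J.
B {\bf 56}, 183 (2007).
\bibitem{Grenet17} T. Grenet and J. Delahaye, arXiv:1710.10939.
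\bibitem{Lebanon} E. Lebanon and M. M\"uller, Phys. Rev. B {\bf 72}, 174202
(2005).
\bibitem{Meroz} Y. Meroz, Y. Oreg, and Y. Imry, arXiv:1307.7173.
\bibitem{Cavicchi} R. E. Cavicchi and R. H. Silsbee, Phys. Rev. B {\bf 38},
6407 (1988).
\bibitem{Efros} A. L. Efros, J. Phys. C {\bf 9}, 2021 (1976).
\bibitem{BSE} S. D. Baranovskii, B. I. Shklovskii, and A. L. Efros, Sov. Phys.
JETP {\bf 51}, 199 (1980).
\bibitem{Burin95} A. L. Burin, J. Low Temp. Phys. {\bf 100}, 309 (1995).
\bibitem{BKGV} A. L. Burin, V. I. Kozub, Y. M. Galperin, and V. Vinokur,
J. Phys.: Condens. Matter {\bf 20}, 244135 (2008); arXiv:0705.2565.
\bibitem{Kozub} V. I. Kozub, Y. M. Galperin, V. Vinokur, and A. L. Burin,
arXiv:0805.3840.
\bibitem{Lemonik} Y. Lemonik and I. Aleiner, arXiv:1402.1525.
\bibitem{Burin10} A. L. Burin, arXiv:1007.1043.
\bibitem{BK} A. L. Burin and A. K. Kurnosov, J. Low Temp. Phys. {\bf 167}, 318
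(2012).
\bibitem{Amir} A. Amir, Y. Oreg, and Y. Imry, Phys. Rev. Lett. {\bf 103},
126403 (2009).
\bibitem{Bennett} C. H. Bennett, J. Comput. Phys. {\bf 22}, 245 (1976).
\bibitem{Klauder} J. R. Klauder and P. W. Anderson, Phys. Rev. {\bf 125}, 912
(1962).
\bibitem{Devoret} M. H. Devoret \emph{et al.}, Phys. Rev. Lett. {\bf 64}, 1824
(1990); S. M. Girvin \emph{et al.}, \emph{ibid.} {\bf 64}, 3183 (1990).
\bibitem{Ingold} G.-L. Ingold and Yu. V. Nazarov, in \emph{Single Charge
Tunneling}, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).
\bibitem{Caldeira} A. O. Caldeira, A. H. Castro Neto, and T. Oliveira de
Carvalho, Phys. Rev. B {\bf 48}, 13974 (1993).
\bibitem{Pekola} J. P. Pekola, K. P. Hirvi, J. P. Kauppinen, and M. A.
Paalanen, Phys. Rev. Lett. {\bf 73}, 2903 (1994).
\bibitem{Andrews} D. F. Andrews and C. L. Mallows, J. R. Stat. Soc. B {\bf 36},
99 (1974).
\bibitem{Weiss} U. Weiss, \emph{Quantum Dissipative Systems}, 4th ed. (World
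Scientific, Singapore, 2012).
\end{thebibliography}

\end{document}
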